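\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The Nevanlinna matrix in terms of tails and moments,\\[2mm]
and the determinacy of unimodal measures}\\[6mm]
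{\small\textbf{Abstract:}
We estimate the Nevanlinna matrix of a Hamburger moment problem from below by the tails, and from above by the density, of an arbitrary solution. Both estimates come from one scalar differential equation, and for every unimodal measure they agree up to absolute constants. This gives a necessary and sufficient test for the determinacy of unimodal measures, with no assumption of convexity or symmetry. It also solves Bernstein's approximation problem in $L^2$ for all weights that are monotone on each half-line.

For unimodal measures we deduce that Liv\v sic's lower bound in terms of the moments is the true order if it is less than $\frac12$, and that this threshold is sharp. For symmetric unimodal measures, and for those on a half-line, we show that eigenvalue asymptotics are equivalent to moment asymptotics, with an explicit constant.}
\end{flushleft}

\section{Introduction}

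Let $\mu$ be a probability measure on $\R$ with infinite support and finite moments $s_n=\int x^n\dd\mu(x)$. It is called \emph{determinate} if no other positive measure has these moments, and \emph{indeterminate} otherwise. In the indeterminate case the Cauchy transforms of the measures with moments $s_n$ are the functions $\frac{A\tau+B}{C\tau+D}$, where $\tau$ is a Nevanlinna function or $\infty$. The entire matrix function
\[
W=\begin{pmatrix}A&B\\C&D\end{pmatrix}
\]
is the \emph{Nevanlinna matrix}. It has minimal exponential type by a theorem of M.~Riesz, and the zeros of $D$ are the eigenvalues of a self-adjoint extension of the Jacobi operator. Their density is governed by the growth of
\[
M(r):=\max_{|z|=r}\|W(z)\|.
\]

Most recent work on $M(r)$ starts from the recurrence of the orthogonal polynomials, or from the equivalent canonical system. Berg and Szwarc \cite{BS} use the Jacobi parameters. Pruckner, Reiffenstein and Woracek \cite{PRW} give an upper bound in terms of the Hamiltonian, which is attained for regular data of order less than $\frac12$. Reiffenstein \cite{Rei} treats larger orders, and Langer, Reiffenstein and Woracek \cite{LRW} determine the growth up to constants for every Hamiltonian. However, a moment problem is usually given by a measure or by its moments, and then the Hamiltonian can rarely be computed.

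Much less is known for such data. Liv\v sic \cite{Liv} bounded $\log M(r)$ from below by means of
\begin{equation}\label{Lambda}
\Lambda(r):=\log\sup_{n\ge0}\frac{r^{2n}}{s_{2n}}.
\end{equation}
Whether this always gives the order of $W$ remained open until counterexamples were found in \cite{PRoW}. Even determinacy is hard to read off from $\mu$. Carleman's condition implies determinacy, and Krein's condition of a finite logarithmic integral implies indeterminacy. Their converses need regularity, typically convexity of $-\log\mu'$ as a function of $\log|x|$; see \cite[Ch.~VI]{Koo} and the survey \cite{Lin}. Symmetry and monotonicity of the density do not suffice \cite{Bor}, and unequal tails produce further phenomena \cite{Vol,BoSo}. The general solutions of the closely related Bernstein problem, see \cite{Koo,Lev,Pol}, involve an extremal problem over polynomials, over entire or subharmonic functions, or over discrete subsets of $\R$.

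In this paper we reduce both determinacy and growth to an ordinary differential equation. Let $T_{\min}(t)$ and $T_{\max}(t)$ be the smaller and the larger of the two numbers $-\log\mu(\{\pm x\ge e^t\})$, and consider
\begin{equation}\label{intro}
y''=\max\Big\{0,\ \tfrac14(y-T_{\min}),\ y-T_{\max}\Big\},\qquad y(0)=0.
\end{equation}
Our main result has the following consequence.
\begin{quote}\itshape
A unimodal measure is determinate if and only if every solution of \eqref{intro} is eventually affine. Otherwise there is a smallest solution $Y$ that is not, and $\log M(r)$ lies between two absolute multiples of $Y(\log r)$ for large $r$.
\end{quote}
The main result itself, Theorem~\ref{main}, consists of a lower and an upper bound, both valid for arbitrary $\mu$. For arbitrary $\mu$ they need not agree. Still, the lower bound contains the best possible determinacy test based on tail estimates, cf.\ Corollary~\ref{bernstein}.

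The later sections evaluate $Y$. Theorem~\ref{livsic} shows that for unimodal measures Liv\v sic's bound is the true order whenever it is less than $\frac12$, and always in the symmetric indeterminate case. Regularly varying tails are treated in Proposition~\ref{table}. In Theorem~\ref{exact} we compute the asymptotics of the $k$-th eigenvalue from the moment $s_{2k}$. Examples are given in Section~5.

The upper bound uses Carleman's differential inequality for quadratic means \cite{Car}. The lower bound starts from equilibrium measures and their discretisation, which are standard in weighted approximation \cite{ST}; compare also the subharmonic majorants of \cite{Lev}. The main point is to compare harmonic measure in a plane with many slits to a one-dimensional equation. Every slit costs a constant factor, and we use the monotonicity of tails to win these factors back.

\subsection*{Some classical facts}

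The facts on moment problems used here can be found in \cite[Ch.~2]{Akh}. Let $p_n$ be the orthonormal polynomials of $\mu$, and set
\[
K(z):=\sum_{n\ge0}|p_n(z)|^2=\sup\big\{|p(z)|^2: p\text{ polynomial},\ \|p\|_{L^2(\mu)}\le1\big\}.
\]
Clearly $K\ge1$ and $\Lambda(r)\le\log K(ir)$. The measure is indeterminate if and only if $K(i)<\infty$. In this case $K(z,\zeta):=\sum p_n(z)p_n(\zeta)$ converges locally uniformly, and
\begin{equation}\label{CD}
(z-\zeta)K(z,\zeta)=\pm\big(C(z)D(\zeta)-D(z)C(\zeta)\big).
\end{equation}
The quotient of two entries in a row or column of $W$ is, up to sign, a nonconstant Nevanlinna function. Let $d(z)\le\log\frac{1+|z|^2}{\operatorname{Im}z}$ be the hyperbolic distance from $i$ to $z$ in the upper half-plane $\C^+$. By the Schwarz--Pick lemma,
\begin{equation}\label{WK}
\big|\log\|W(z)\|-\tfrac12\log K(z)\big|+\big|\log|D(z)|-\tfrac12\log K(z)\big|=O(1+d(z)).
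\end{equation}
We also use that every nonnegative subharmonic function $u$, for instance $\log\|W\|$ or $\log K$, satisfies
\begin{equation}\label{maxmean}
\max_{|z|=r}u(z)\le\frac3{2\pi}\int_0^{2\pi}u(2re^{i\theta})\dd\theta.
\end{equation}

\subsection*{Notation}

We write $f\lesssim g$ if $f\le cg$ with a constant $c$, and $f\asymp g$ if also $g\lesssim f$. The symbol $f\sim g$ means $f/g\to1$. In Section~2 the constants in $\lesssim$ are absolute, while those in $O(\cdot)$ may depend on the data. For regularly varying functions, their smooth versions, the Potter bounds and the asymptotic inverse $g^-$ we refer to \cite{BGT}.

\section{Two bounds for the Nevanlinna matrix}

\begin{definition}
A pair $Q=(Q_+,Q_-)$ of measurable functions $[0,\infty)\to[0,\infty]$ is \emph{admissible} if $Q_\pm(t)/t\to\infty$. Let $Q_{\min}$ and $Q_{\max}$ be their pointwise minimum and maximum, and set
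\[
F_Q(t,y):=\max\Big\{0,\ \tfrac14\big(y-Q_{\min}(t)\big),\ y-Q_{\max}(t)\Big\}.
\]
We denote by $Y_Q$ the pointwise supremum of all eventually affine solutions of
\begin{equation}\label{ode}
y''=F_Q(t,y),\qquad y(0)=0.
\end{equation}
\end{definition}

By Lemma~\ref{comp} below there are two possibilities. Either all solutions are eventually affine and $Y_Q=\infty$ on $(0,\infty)$, or $Y_Q$ is finite and is the smallest solution that is not eventually affine.

Let $w$ be the density of the absolutely continuous part of $\mu$. We use the pairs
\[
T_\pm(t):=-\log\mu\big(\{\pm x\ge e^t\}\big),\qquad
V_\pm(t):=\max\big\{T_\pm(t),-\log w(\pm e^t)\big\}.
\]
They are admissible since all moments are finite.

\begin{theorem}\label{main}
Let $\mu$ be a probability measure with infinite support and finite moments.
\begin{enumerate}
\item If $\mu$ is indeterminate, then $Y_T$ is finite and $\log M(r)\gtrsim Y_T(\log r)$ for all large $r$.
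\item If $Y_V$ is finite, then $\mu$ is indeterminate and $\log M(r)\lesssim Y_V(\log r)$ for all large $r$.
\end{enumerate}
The implicit constants are absolute.
\end{theorem}

\begin{remark}
Think of $y(t)$ as the size of $\log|p|$ on the circle $|z|=e^t$, where $p$ is a polynomial of norm one. The three terms of $F_Q$ correspond to the cases where $\mu$ forces $p$ to be much smaller on none, one, or both of the real half-lines. The model functions are $\log|z|$, $\operatorname{Re}\sqrt{\mp z}$ and $|\operatorname{Im}z|$.
\end{remark}

We say that $\mu$ has \emph{monotone tails} if, outside some bounded interval, it is absolutely continuous and $w(x)$, $w(-x)$ are nonincreasing in $x>0$. Every unimodal measure has this property.

\begin{corollary}\label{unimodal}
Let $\mu$ have monotone tails. Then $\mu$ is determinate if and only if every solution of \eqref{intro} is eventually affine. If $\mu$ is indeterminate, then $\log M(r)\asymp Y_T(\log r)$ for large $r$, with absolute constants.
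\end{corollary}

\begin{corollary}\label{bernstein}
Let $Q$ be admissible with $Q_\pm$ nondecreasing. Set $w_Q(\pm e^t):=e^{-Q_\pm(t)}$ for $t\ge0$, and $w_Q:=1$ on $(-1,1)$. The following are equivalent.
\begin{enumerate}
\item Every solution of \eqref{ode} is eventually affine.
\item Every probability measure with $\mu(\{\pm x\ge e^t\})\le e^{-Q_\pm(t)}$ for large $t$ is determinate.
\item The polynomials are dense in $L^2(w_Q\dd x)$.
\end{enumerate}
\end{corollary}

\subsection{The differential equation}

A continuous function $v$ on $[0,\infty)$ is a \emph{subsolution} if $v''\ge F_Q(t,v)$ on $(0,\infty)$ in the sense of distributions. It is a \emph{supersolution} if the reverse inequality holds.

\begin{lemma}\label{comp}
Let $Q$ and $\tilde Q$ be admissible.
\begin{enumerate}
\item Let $v$ be a subsolution and $y$ a supersolution. If $v\le y$ at $0$ and along a sequence tending to $\infty$, then $v\le y$. In particular, $Y_Q\le y$ if $y(0)\ge0$ and $y(t)/t\to\infty$.
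\item Every subsolution $v$ of at most linear growth with $v(0)\le0$ satisfies $v\le Y_Q$.
\item If all solutions of \eqref{ode} are eventually affine, then $Y_Q=\infty$ on $(0,\infty)$. Otherwise $Y_Q$ is the smallest solution that is not, $Y_Q(t)/t\to\infty$, and $Y_Q'\le Y_Q+O(1)$. Hence $Y_Q(t+s)\le e^sY_Q(t)+O(1)$ for fixed $s\ge0$.
\item Let $c>0$, $s\ge0$, and assume that $\tilde Q_\pm(t)\le cQ_\pm(t+s)$ for large $t$. If $Y_Q$ is finite, then $Y_{\tilde Q}(t)\le cY_Q(t+s)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F_Q$ is nondecreasing and $1$-Lipschitz in $y$, and $0\le F_Q\le y^+$. So for each $a\ge0$ there is a unique solution $y_a$ with $y_a'(0)=a$. It is convex, and $y_a$ and $y_a'$ are continuous and increasing in $a$. By admissibility, $y_a$ is eventually affine if and only if $y_a'$ is bounded. Solutions with $y'(0)\le0$ are affine.

(i) A component of $\{v>y\}$ would be a bounded interval on which $v-y$ is convex and at whose ends it vanishes. This is impossible.

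(ii) Given $b>0$, choose $t_1$ with $Q_{\min}(t)\ge bt$ for $t\ge t_1$. Then choose $a\in[0,b]$ with $y_a'(t_1)=b$. We have $y_a(t_1)\le bt_1$, so $y_a$ is affine with slope $b$ after $t_1$. Now apply (i) with large $b$.

(iii) The numbers $a\ge0$ for which $y_a'$ is bounded form an interval with endpoints $0$ and $a_*$. If $a_*=\infty$, use $y_a(t)\ge at$. Otherwise $Y_Q=y_{a_*}$, and $Y_Q(t)/t\to\infty$ by the proof of (ii). Since $Y_Q''\le Y_Q$, the function $e^t(Y_Q'-Y_Q)$ is nonincreasing. Thus $Y_Q'\le Y_Q+a_*$.

(iv) Let the assumed inequality hold for $t\ge t_0$, and let $y\ge0$ be an eventually affine solution for $\tilde Q$. Put $v(t):=c^{-1}(y(t-s)-y(t_0))$ for $t\ge t_0+s$, and $v:=0$ before. This is a subsolution for $Q$, so (ii) gives $y(t)\le y(t_0)+cY_Q(t+s)$. By convexity, $y(t_0)\le t_0(y(t_0+1)-y(t_0))\le ct_0Y_Q(t_0+1+s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{unimodal}]
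Let $x$ be large and $m:=\mu([x,\infty))>0$. By Chebyshev's inequality, the mass beyond $x':=(2s_{2k}/m)^{1/2k}$ is at most $m/2$. Hence $m/2\le x'w(x)$. Here $k\ge1$ is arbitrary, and the left tail is treated in the same way. So for every $\varepsilon>0$,
\begin{equation}\label{VT}
V_\pm(t)\le(1+\varepsilon)T_\pm(t)\qquad\text{for large }t.
\end{equation}
Now use Theorem~\ref{main} and Lemma~\ref{comp}\,(iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bernstein}]
Theorem~\ref{main}\,(i) and Lemma~\ref{comp}\,(iv) show that (i) implies (ii). For $c\in\{1,2\}$ let $\mu_c$ be the normalisation of $w_Q^c\dd x$. For large $t$ its pairs satisfy
\[
\tfrac c2Q_\pm(t)\le T_\pm(t)\le V_\pm(t)\le2cQ_\pm(t+1).
\]
Hence $\mu_c$ is determinate if and only if (i) holds. With $c=2$ we see that (ii) implies (i). An absolutely continuous measure is determinate if and only if the polynomials are dense in its $L^2$-space, by M.~Riesz' density theorem and the discreteness of $N$-extremal measures. With $c=1$ we obtain the equivalence of (i) and (iii).
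\end{proof}

\subsection{Proof of the upper bound}

Assume that $Y_V$ is finite. Let $p$ be a polynomial with $\|p\|_{L^2(\mu)}\le1$. Put
\[
u(t,\theta):=\log^+|p(e^{t+i\theta})|,\qquad v(t):=\|u(t,\cdot)\|,
\]
with the norm of $L^2(\frac{\mathrm d\theta}{2\pi})$. Since $u^2$ is subharmonic, $v$ is nondecreasing. Also $v(t)=O(1+t)$.

The function $u^2$ has a locally Lipschitz gradient, and $\Delta u^2=2|\nabla u|^2$. Thus $(v^2)''=2\|u_t\|^2+2\|u_\theta\|^2$. Where $v>0$ we have $|v'|\le\|u_t\|$, and therefore
\[
v''\ge\|u_\theta\|^2/v.
\]
Let $a\ge0$. If $u(t,\cdot)\le a$ at one of the points $0,\pi$, then Wirtinger's inequality on an interval of length $2\pi$ gives
\[
\|u_\theta\|\ge\tfrac12\|(u-a)^+\|\ge\tfrac12(v-a)^+.
\]
If $u(t,\cdot)\le a$ at both points, the factor $\frac12$ can be dropped. Moreover, $((v-a)^+)^2/v\ge v-2a$. For the values at $0$ and $\pi$ we have
\[
2\log^+|p(\pm e^t)|\le V_\pm(t)+f(t),\qquad f(t):=(|p|^2w)(e^t)+(|p|^2w)(-e^t),
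\]
and $\int_0^\infty f\le1$. Together,
\begin{equation}\label{carl}
v''\ge F_V(t,v)-f,\qquad v''\ge0.
\end{equation}
Since $v$ can vanish only on an initial interval, \eqref{carl} holds on all of $(0,\infty)$.

The function $v(t)-v(0)-t+\int_0^t(t-s)f(s)\dd s$ is at most $v(t)$. By \eqref{carl} it is therefore a subsolution, and Lemma~\ref{comp}\,(ii) gives
\begin{equation}\label{vY}
v(t)\le v(0)+t+Y_V(t).
\end{equation}
Since $Y_V$ is not affine, there are $a,b>0$ such that $\{t\in(0,a):V_{\min}(t)\le b\}$ has measure $\delta>0$. By \eqref{carl} and \eqref{vY},
\[
\tfrac\delta4(v(0)-b)\le1+v'(a)\le1+v(a+1)-v(0)\le a+2+Y_V(a+1).
\]
So $v(0)$ is bounded independently of $p$.

By \eqref{maxmean} we have $\log|p(z)|\le3v(\log2|z|)$. Taking the supremum over $p$, we obtain
\[
\log K(z)\le6Y_V(\log2|z|)+O(\log2|z|),\qquad|z|\ge1.
\]
In particular, $\mu$ is indeterminate. Theorem~\ref{main}\,(ii) now follows from \eqref{WK}, \eqref{maxmean} and Lemma~\ref{comp}\,(iii).\qed

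\subsection{Proof of the lower bound}

For $\ell>0$ set $\varpi_0(\ell):=1/\ell$, and $\varpi_\kappa(\ell):=e^{-\kappa\ell}$ for $\kappa\in\{\frac12,1\}$.

\begin{lemma}\label{harnack}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $E\subseteq\R$ be closed, and let $h$ be positive and harmonic in $\C\setminus E$ with $h(\bar z)=h(z)$. Let $b-a\ge3$, and assume that $E$ meets exactly $2\kappa$ of the two intervals $\pm(e^a,e^b)$. Then
\[
h(ie^a)\ge c_0\,\varpi_\kappa(b-a)\,h(ie^b).
\]
\end{lemma}

\begin{proof}
Harnack's inequality in $\C^+$ gives $h(ie^s)\ge e^{-|s-t|}h(ie^t)$, which settles the case $\kappa=1$.

Let $\kappa=\frac12$, and let the positive interval be the one that meets $E$. Put $R:=e^{b-1}$. Harnack's inequality, used in the half-planes and across the negative interval, gives $h(Re^{i\theta})\gtrsim h(iR)\sin\frac\theta2$ for $0<\theta<2\pi$. By the minimum principle,
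\[
h(e^{t+i\theta})\gtrsim h(iR)\sin\tfrac\theta2\cdot\frac{\sinh\frac12(t-a)}{\sinh\frac12(b-1-a)},\qquad a<t<b-1.
\]
If $\kappa=0$, we obtain in the same way $h(e^{t+i\theta})\gtrsim h(iR)\frac{t-a}{b-1-a}$. In both cases take $t=a+1$ and $\theta=\frac\pi2$, and use the first sentence of the proof at both ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Let $\mu$ be indeterminate. Then its support is unbounded.

\step{Step 1: an equilibrium potential.}
Extend $T_\pm$ by $0$ to $t<0$. Define $q\colon\R\to[0,\infty]$ by $q(0):=0$ and
\[
e^{-4q(\pm e^t)}:=\int_1^2e^{-T_\pm(t-s)}\dd s.
\]
Then $e^{-q}$ is continuous, $q=0$ on $[-e,e]$, and $q$ is nondecreasing in $|x|$ on each half-line. Moreover,
\begin{equation}\label{qT}
T_\pm(t-2)\le4q(\pm e^t)\le T_\pm(t-1).
\end{equation}
Let $n\in\mathbb N$. By \cite[Theorem~I.1.3]{ST} there are a measure $\nu$ of mass $n$ with compact support $S\subseteq\{q<\infty\}$ and a constant $c$, such that
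\[
U(z):=c+\int\log|z-s|\dd\nu(s)
\]
satisfies $U\ge q$ on $S$, and $U\le q$ on $\R$ outside a polar set. The line is not thin at any of its points, so $U\le q$ on all of $\R$. Thus $U=q$ on $S$, and $U$ is continuous on $\C$ by the continuity principle.

The minimum principle gives $U\ge0$, and $U>0$ off $S$. In particular, $[-e,e]\subseteq S$. If $S\subseteq[-R,R]$, then $U$ is at least $n$ times the Green function of $\C\setminus[-R,R]$ with pole at $\infty$. Since $q$ is finite somewhere outside $[-R,R]$, this bounds $n$. Hence
\begin{equation}\label{Sinf}
\max_{s\in S}|s|\to\infty\qquad\text{as }n\to\infty.
\end{equation}

Let $N(t)=c+\int\max\{t,\log|s|\}\dd\nu(s)$ be the mean of $U$ over $|z|=e^t$. It is nondecreasing, and $N(t)\le U(ie^t)$. Harnack's inequality gives $U(ir')\le\frac{r'}rU(ir)$ for $r'\ge r$. With \eqref{maxmean} we obtain
\begin{equation}\label{UN}
\max_{|z|=r}U(z)\le6U(ir),\qquad N(t)\le U(ie^t)\le6N(t).
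\end{equation}

\step{Step 2: we have, uniformly in $n$,}
\begin{equation}\label{UK}
U(ir)\le\tfrac12\log K(ir)+2\log r+O(1),\qquad r\ge1.
\end{equation}
Choose $x_1,\dots,x_n\in\R$ such that the distribution functions of $\nu$ and $\sum\delta_{x_j}$ differ by at most $1$. Set $P(z):=e^{U(i)}\prod_j\frac{z-x_j}{|i-x_j|}$. For $z\in\C^+$ the function $s\mapsto\log|\frac{z-s}{i-s}|$ has total variation $2d(z)$ on $\R$. Integration by parts gives
\[
\big|\log|P(z)|-U(z)\big|\le2d(z).
\]
Let $x\in\R$. We have $U\le q(2x)$ on $[x-1,x+1]$, and $U\le6(1+|x|)U(i)$ on the half-disc over this interval. With $\eta:=[(1+|x|)(1+U(i))]^{-1}$, the two-constants theorem gives $U(x+i\eta)\le q(2x)+12$. Since $P$ has real zeros,
\[
|P(x)|\le|P(x+i\eta)|\lesssim(1+U(i))^2(1+|x|)^6e^{q(2x)}.
\]
For $x\ge1$ we have $e^{3q(2x)}\le\mu([x,\infty))^{-3/4}$ by \eqref{qT}, and the $\mu$-integral of the right side is at most $4$. The same holds on the left. By H\"older's inequality, $\|P\|_{L^2(\mu)}=O((1+U(i))^2)$. Hence
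\[
U(ir)-2\log r\le\log|P(ir)|\le\tfrac12\log K(ir)+2\log(1+U(i))+O(1).
\]
Taking $r=1$ shows that $U(i)$ is bounded in $n$, and \eqref{UK} follows.

\step{Step 3: if $s\in S\setminus\{0\}$, then}
\begin{equation}\label{bdry}
U(x)\gtrsim q(s/2)\qquad\text{for $x$ between $s$ and $2s$.}
\end{equation}
Put $a:=q(s/2)$ and consider the disc $|z-x|<|s|/2$. We have $U\ge a$ at all points of $S$ in this disc, so $\min\{U,a\}$ is superharmonic there. On the arc of its boundary where $\operatorname{Im}z\ge|s|/4$, Harnack's inequality and \eqref{UN} give $U(z)\gtrsim U(i|s|)\gtrsim U(s)\ge a$. Now use the mean value inequality.

\step{Step 4: the slits.}
Fix an absolute constant $L\ge3$ with
\begin{equation}\label{L}
(4L/c_0)^2\le e^{L/2},
\end{equation}
and let $J_k:=[kL,(k+1)L)$. For each sign $\sigma$ define
\begin{align*}
Z_\sigma&:=\{k\in\mathbb Z:S\cap\sigma\exp(J_k)\ne\emptyset\},\\
Z_\sigma'&:=Z_\sigma+\{0,1\},\qquad Z_\sigma'':=Z_\sigma+\{-1,0,1\}.
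\end{align*}
We drop the index to denote the union over both signs. These sets are bounded above and contain all $k\le0$. Let $E$ be the closure of the union of the sets $\sigma\exp(J_k)$ with $k\in Z'_\sigma$. It is a finite union of compact intervals and contains $S$.

For $j\in Z''$ put
\[
b_j:=\max\{T_\sigma((j-2)L):j\in Z''_\sigma\}.
\]
Take a sign $\sigma$ where the maximum is attained, and a point $s\in S\cap\sigma\exp(J_k)$ with $|k-j|\le1$. Let $I_j$ be the interval between $s$ and $2s$. Then $I_j\subseteq E$, and no point lies in more than four of these intervals. By \eqref{qT} and \eqref{bdry} we have $U\gtrsim b_j$ on $I_j$.

Let $h_j$ be the harmonic measure of $I_j$ in $\C\setminus E$. The minimum principle and a comparison with harmonic measure in $\C^+$ give
\begin{equation}\label{hm}
\sum_{j\in Z''}b_jh_j\lesssim U,\qquad h_j(ie^{jL})\gtrsim1.
\end{equation}

\step{Step 5: a linear equation.}
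Let $y\ge0$ be an eventually affine solution of \eqref{intro}, extended by $0$ to $t<0$, and put $v(t):=y(t-3L)$. For $t\in J_j$ let $\kappa(t)$ be half the number of signs $\sigma$ with $j\in Z''_\sigma$. Set $b_j:=0$ for $j\notin Z''$. The definition of $F_T$ and the monotonicity of $T_\pm$ give
\begin{equation}\label{lin}
v''\ge\kappa^2(v-b_j)\qquad\text{on }J_j.
\end{equation}
Let $j_1:=\max Z''$. By \eqref{Sinf} we may take $n$ so large that $b_{j_1}\ge\sup v'$.

Fix $j_0\in Z$, and put $t_0:=j_0L$ and $t_1:=(j_1+1)L$. Let $\varphi$ be the solution of
\[
\varphi''=\kappa^2\varphi\ \text{ on }[t_0,t_1],\qquad\varphi(t_0)=1,\quad\varphi'(t_1)=0.
\]
It is positive and nonincreasing. If $j\in Z''$ and $j\ge j_0$, then solving the equation on $J_j$ gives
\begin{equation}\label{slope}
-\varphi'(jL)\ge\kappa\tanh(\kappa L)\,\varphi(jL)\ge\tfrac14\varphi(jL).
\end{equation}
Multiply \eqref{lin} by $\varphi$ and integrate by parts over $[t_0,t_1]$. Since $v'(t_0)\ge0$, this yields
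\begin{equation}\label{green}
\tfrac14v(t_0)\le-\varphi'(t_0)v(t_0)\le\varphi(t_1)v'(t_1)+L\sum_{j=j_0}^{j_1}b_j\varphi(jL)\lesssim\sum_{j=j_0}^{j_1}b_j\varphi(jL).
\end{equation}

\step{Step 6: for $j\in Z''$ with $j\ge j_0$ we have}
\begin{equation}\label{key}
\varphi(jL)\lesssim h_j(ie^{t_0}).
\end{equation}
Split $\{j_0,\dots,j-1\}$ into maximal runs on which the set $\{\sigma:k\in Z'_\sigma\}$ does not depend on $k$. To a run of $l$ indices with $2\kappa$ signs attach the factor $\varpi_\kappa(lL)$, and let $\Pi'$ be the product of these factors. Define $\Pi''$ in the same way from the sets $Z''_\sigma$. Put
\[
m:=\#\{(\sigma,k):j_0\le k<j,\ k\in Z''_\sigma\setminus Z'_\sigma\}.
\]
An index lies in $Z''_\sigma\setminus Z'_\sigma$ exactly if it immediately precedes a component of $Z'_\sigma$. Also, the first index of a component of $Z''_\sigma$ is of this kind. Beginnings and ends of components alternate, so each of the two splittings has at most $2m+3$ runs.

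Lemma~\ref{harnack} and \eqref{hm} give
\[
h_j(ie^{t_0})\gtrsim c_0^{2m+3}\,\Pi'.
\]
Next, let $[a,b)$ be the union of the intervals $J_k$ over a run of the second splitting. If $\kappa>0$ there, then $\varphi(a)\ge\varphi(b)\cosh\kappa(b-a)$. If $\kappa=0$, then $\varphi$ is affine there and $b/L\in Z''$, so $\varphi(a)\ge\frac14(b-a)\varphi(b)$ by \eqref{slope}. Thus
\[
\varphi(jL)\le4^{2m+3}\,\Pi''.
\]
Finally we compare the two products. The exponential factors of $\Pi''$ multiply to $e^{-mL/2}$ times those of $\Pi'$. The runs without signs in the second splitting arise from those in the first by removing at most the last index. For each run this increases the factor by at most $L$, also when the run disappears. Hence $\Pi''\le L^{2m+3}e^{-mL/2}\,\Pi'$, and
\[
\varphi(jL)\lesssim(4L/c_0)^{2m+3}e^{-mL/2}\,h_j(ie^{t_0}).
\]
By \eqref{L} this proves \eqref{key}.

\step{Step 7: conclusion.}
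Combining \eqref{green}, \eqref{key}, \eqref{hm} and \eqref{UN}, we find
\[
v(jL)\lesssim N(jL),\qquad j\in Z.
\]
Let $j<j'$ be consecutive elements of $Z$. By monotonicity, $v(t)\lesssim N(t+L)$ holds at $t=jL$ and on $[(j'-1)L,j'L]$. In between, $N(t+L)$ is affine and $v$ is convex, so the estimate holds there too.

Thus $v(t)\lesssim N(t+L)$ for all $t\le L\max Z$. By \eqref{Sinf}, for any given $t\ge0$ and all large $n$,
\[
y(t)=v(t+3L)\lesssim N(t+4L)\lesssim U(ie^t)\le\log M(e^t)+O(1+t).
\]
The last inequality comes from \eqref{UK} and \eqref{WK}. The right side depends neither on $n$ nor on $y$, so it bounds $Y_T(t)$. The term $O(1+t)$ can be absorbed since $Y_T(t)/t\to\infty$.
\end{proof}

\section{Growth in terms of the moments}

The order of Liv\v sic's function \eqref{Lambda} is
\[
\rho_\Lambda:=\limsup_{r\to\infty}\frac{\log\Lambda(r)}{\log r}.
\]
If the support of $\mu$ is unbounded, then $\rho_\Lambda=\limsup_{n\to\infty}\frac{2n\log n}{\log s_{2n}}$. In general, large moments do not even imply indeterminacy. For monotone tails they control the Nevanlinna matrix.

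\begin{theorem}\label{livsic}
Let $\mu$ have monotone tails. Put $\kappa:=1$ if $\mu$ is symmetric, and $\kappa:=\frac12$ otherwise. Let $g$ be regularly varying with index $\rho\in(0,\kappa)$. The following are equivalent.
\begin{enumerate}
\item $\Lambda(r)\lesssim g(r)$ for large $r$.
\item $\mu$ is indeterminate and $\log M(r)\lesssim g(r)$ for large $r$.
\end{enumerate}
In particular, if $\rho_\Lambda<\kappa$, then $\mu$ is indeterminate and $W$ has order $\rho_\Lambda$. If $\mu$ is symmetric and indeterminate, the order is always $\rho_\Lambda$.
\end{theorem}

Chebyshev's inequality gives $\Lambda(e^t)\le T_{\min}(t)$. The converse fails, but it almost holds for affine minorants of $T_{\min}$.

\begin{lemma}\label{line}
Let $b\ge4$ and $t_1\ge0$, and assume that $T_{\min}(t)\ge b(t-t_1)$ for $t\ge t_1$. Then
\[
\Lambda(e^t)\ge(b-3)(t-t_1)-\log2b,\qquad t\ge t_1.
\]
\end{lemma}

\begin{proof}
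Take an even integer $m\in[b-3,b-1]$. Then
\[
s_m=\int_\R me^{mt}\mu(\{|x|\ge e^t\})\dd t\le e^{mt_1}\Big(1+\frac{2m}{b-m}\Big)\le2be^{mt_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{livsic}]
That (ii) implies (i) follows from $\Lambda(r)\le\log K(ir)$ and \eqref{WK}. The same inequality shows that the order lies in $[\rho_\Lambda,1]$, so the last two assertions follow from the equivalence.

Assume (i). We may suppose that $G(t):=g(e^t)$ is smooth with $\rho_1\le G'/G\le\rho_2$ on $[0,\infty)$, where $0<\rho_1<\rho_2<\kappa$. Choose $\eta\in(0,1)$ and $s_0>0$ such that
\[
\cosh\big(\kappa(1-\eta)^{3/2}s\big)>e^{\rho_2s},\qquad s\ge s_0.
\]
Let $y\ge0$ be a nonzero eventually affine solution of \eqref{intro}. It satisfies $y''\ge\kappa^2(y-T_{\min})$. The quotient $y/G$ attains its maximum at some $t_0>0$. Put $y_0:=y(t_0)$. Then $y'(t_0)\ge\rho_1y_0$, and so
\begin{equation}\label{ybounds}
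y_0(1+\rho_1s)\le y(t_0+s)\le y_0e^{\rho_2s},\qquad s\ge0.
\end{equation}

Let $b:=\eta^2\rho_1y_0$. We claim that $T_{\min}(t_0+s)\ge bs$ for $s\ge s_0$. If this fails for some $s$, then monotonicity and \eqref{ybounds} give $T_{\min}\le\eta y$ on $[t_0+\eta s,t_0+s]$. On this interval we thus have $y''\ge\kappa^2(1-\eta)y$. It follows that
\[
y(t_0+s)\ge y_0\cosh\big(\kappa(1-\eta)^{3/2}s\big),
\]
which contradicts \eqref{ybounds}.

If $b\ge4$, Lemma~\ref{line} with $t_1=t_0+s_0$ now gives
\[
b-3-\log2b\le\Lambda(e^{t_1+1})\lesssim G(t_0).
\]
So in any case $y_0\lesssim G(t_0)$, with a constant independent of $y$. Hence $Y_T\lesssim G$, and (ii) follows from Corollary~\ref{unimodal}.
\end{proof}

\section{Regularly varying decay}

\subsection{Two unequal tails}

Depending on the size of the heavier tail, the growth is governed either by that tail alone or by the lighter one alone.

\begin{proposition}\label{table}
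Let $\mu$ have monotone tails. Assume that $a(r):=T_{\min}(\log r)$ and $b(r):=T_{\max}(\log r)$ are, for large $r$, $\asymp$ to regularly varying functions with indices $0<\alpha\le\beta$. We also allow that $b$ is eventually infinite, and then put $\beta:=\infty$. If $(\alpha,\beta)\ne(\frac12,\frac12)$, the following holds for large $r$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{ll|l}
\multicolumn{2}{l|}{\text{\rm Tails}}&\log M(r)\asymp\\\hline\hline
\int^\infty a(x)x^{-3/2}\dd x<\infty&&r^{1/2}\int_r^\infty a(x)x^{-3/2}\dd x\\\hline
\int^\infty a(x)x^{-3/2}\dd x=\infty,&\int^\infty b(x)x^{-2}\dd x<\infty&r\int_r^\infty b(x)x^{-2}\dd x\\\hline
\end{array}
\]
If both integrals diverge, then $\mu$ is determinate.
\end{proposition}

\begin{proof}
Write $Y:=Y_T$, and let $(\kappa,Q)$ be $(\frac12,T_{\min})$ or $(1,T_{\max})$. Put
\[
\Phi_\kappa(t):=e^{\kappa t}\int_t^\infty Q(s)e^{-\kappa s}\dd s.
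\]
These are the two entries of the table, with $r=e^t$. If $\Phi_\kappa$ is finite, then $\frac\kappa2\int_0^\infty e^{-\kappa|t-s|}Q(s)\dd s$ solves $y''=\kappa^2(y-Q)$. It is thus a supersolution, it is at least $Q/2$, and it is $\lesssim\Phi_\kappa$ since $Q$ is monotone. Hence $Y\lesssim\Phi_\kappa$.

Now assume that $Y$ is finite. Integrating $[e^{-\kappa t}(Y'+\kappa Y)]'=e^{-\kappa t}(Y''-\kappa^2Y)$ and using $0\le Y'\le Y+O(1)$, we see that
\begin{equation}\label{impl}
\kappa^2Y-Y''\gtrsim Q\ \text{ for large }t\quad\Longrightarrow\quad\Phi_\kappa\lesssim Y\ \text{ for large }t.
\end{equation}
By the Potter bounds there is $\delta>0$ such that $\delta T_{\min}(t_1)(t-t_1)^+\le T_{\min}(t)$ for all large $t_1$ and all $t$. The left side is then a subsolution. So $Y(t_1+1)\ge\delta T_{\min}(t_1)$, and $Y\gtrsim T_{\min}$.

If $Y\le T_{\max}$ eventually, then $\frac14Y-Y''=\frac14\min\{Y,T_{\min}\}\gtrsim T_{\min}$, and \eqref{impl} gives $\Phi_{1/2}\lesssim Y$. This settles the first row. Indeed, either $\alpha<\frac12$ and $\Phi_{1/2}\asymp T_{\min}$, or $\beta>\frac12$ and $Y=O(e^{t/2})=o(T_{\max})$.

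If $\Phi_{1/2}=\infty$, it follows that $Y>T_{\max}$ along a sequence tending to $\infty$. In this case $\frac12<\beta<\infty$. For small $\delta$ and large $t_1$, the function $\delta T_{\max}(t_1)\sinh\frac12(t-t_1)^+$ is at most $T_{\max}$, and hence is a subsolution. Lemma~\ref{comp}\,(i) gives $Y\gtrsim T_{\max}$. Therefore
\[
Y-Y''\ge\min\{\tfrac34Y,T_{\max}\}\gtrsim T_{\max},
\]
and \eqref{impl} gives $\Phi_1\lesssim Y$. In particular, $\Phi_1$ is finite. It remains to apply Corollary~\ref{unimodal}.
\end{proof}

\subsection{Asymptotics of the eigenvalues}

If $\mu$ is indeterminate, let $\lambda_1<\lambda_2<\dots$ be the positive zeros of $D$. By interlacing, the next theorem holds equally for the positive eigenvalues of every self-adjoint extension of the Jacobi operator.

\begin{theorem}\label{exact}
Let $\mu$ have monotone tails. Assume that $\mu$ is symmetric and put $\kappa:=1$, or that it is supported in $[0,\infty)$ and put $\kappa:=\frac12$. Let $\rho\in(0,\kappa)$ and $\vartheta:=\frac{\pi\rho}{2\kappa}$. The following are equivalent.
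\begin{enumerate}
\item The sequence $s_{2k}^{1/2k}$ is regularly varying with index $1/\rho$.
\item $\mu$ is indeterminate and the sequence $\lambda_k$ is regularly varying with index $1/\rho$.
\end{enumerate}
In this case
\[
\lambda_k\sim(\pi e\rho\cot\vartheta)^{1/\rho}\,s_{2k}^{1/2k},\qquad
\log M(r)\sim\frac{\Lambda(r)}{2\cos\vartheta}.
\]
\end{theorem}

The passage from moments to tails is a Tauberian theorem of a known kind, cf.\ \cite{Kas}. We include a proof.

\begin{lemma}\label{taub}
Let $g$ be regularly varying with index $\rho>0$. The following relations are equivalent:
\[
s_{2k}^{1/2k}\sim e^{-1/\rho}g^-(2k/\rho),\qquad\Lambda(r)\sim g(r),\qquad T_{\min}(\log r)\sim g(r).
\]
\end{lemma}

\begin{proof}
Since $\log s_{2k}$ is convex in $k$, we have
\[
\Lambda(r)=\sup_k\,(2k\log r-\log s_{2k}),\qquad\log s_{2k}=\sup_r\,(2k\log r-\Lambda(r)).
\]
Substitute $2k=\xi\rho g(r)$ in the first formula and $r=\xi g^-(2k/\rho)$ in the second. The Potter bounds confine $\xi$ to a compact subset of $(0,\infty)$. The equivalence of the first two relations then follows from $\max\xi(1-\log\xi)=1$ and $\max(\log\xi-\xi^\rho/\rho)=-1/\rho$.

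We may assume that $G(t):=g(e^t)$ is smooth and convex with $G'\sim\rho G$. Let $T_{\min}\sim G$ and $\varepsilon>0$. The tangents of $(1-\varepsilon)G$ at large points lie below $T_{\min}$. So Lemma~\ref{line} and Chebyshev's inequality give $\Lambda\sim g$.

Conversely, let $\Lambda\sim g$, and suppose that $T_{\min}(t)\ge(1+\varepsilon)G(t)$ for arbitrarily large $t$. Choose $\eta>0$ with $e^{\rho\eta}<1+\varepsilon$. For large such $t$, the line that meets the convex function $\Lambda\circ\exp$ at $t$ and $t+\eta$ lies below $T_{\min}$. Apply Lemma~\ref{line} at $t+\frac\eta2$ and divide by $G(t)$. In the limit we get $e^{\rho\eta/2}\ge\frac12(1+e^{\rho\eta})$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Write $\tau(r):=T_+(\log r)=T_{\min}(\log r)$, and let $n(r)$ be the number of zeros of $D$ in $(0,r]$. Let $g$ be regularly varying with index $\rho$. By Lemma~\ref{taub} it suffices to prove
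\begin{equation}\label{goal}
\tau(r)\sim g(r)\quad\Longleftrightarrow\quad\mu\text{ is indeterminate and }n(r)\sim\frac{\tan\vartheta}{2\pi}\,g(r),
\end{equation}
and that then $\log M(r)\sim g(r)/(2\cos\vartheta)$.

\step{Step 1: zeros and tails.}
Let $\mu$ be indeterminate, and let $K_m(z,\zeta)$ be the partial sums of $K(z,\zeta)$. For real $x$ the zeros of $K_m(\cdot,x)$ are real. If $\xi<x$ is one of them, the Chebyshev--Markov--Stieltjes inequalities \cite[Ch.~2, \S5]{Akh} give $K_m(x,x)\,\mu((\xi,\infty))\ge1$. By \eqref{CD}, the zeros of $(z-x)K(z,x)$ coincide or interlace with those of $D$. Hurwitz' theorem thus yields
\begin{equation}\label{cms}
D\text{ has two zeros in }(a,x)\quad\Longrightarrow\quad K(x)\,\mu([a,\infty))\ge1.
\end{equation}
If $\kappa=\frac12$, the mirror image of \eqref{cms} shows that $D$ has at most one negative zero. If $\kappa=1$, then $K(z)$ and $K(z,0)$ are even, so $D$ has $n(r)+O(1)$ zeros in $[-r,0)$.

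\step{Step 2: limit functions.}
Each side of \eqref{goal} implies that $\mu$ is indeterminate and $\log M\lesssim g$. For the left side this is Theorem~\ref{livsic}. For the right side, note that $D$ has minimal type and is therefore the canonical product of genus zero over its zeros. Then use \eqref{WK} and \eqref{maxmean}.

Consider the subharmonic functions
\[
\frac{\log K(rz)}{g(r)},\qquad\frac{2\log|D(rz)|}{g(r)},\qquad\frac{2\log\|W(rz)\|}{g(r)}.
\]
As $r\to\infty$ they are locally bounded above, and their differences tend to $0$ locally uniformly off $\R$. By \cite[Theorem~4.1.9]{Hor}, every sequence $r\to\infty$ has a subsequence along which they converge in $L^1_{\rm loc}$ to a subharmonic function $u$. Their upper limit is at most $u$ at each point, and off $\R$ the convergence is locally uniform. Until the end of this step, limits are taken along this subsequence.

We have $0\le u(z)\lesssim|z|^\rho$. The Riesz measure $\nu$ of $u$ is the limit of $2/g(r)$ times the counting measure of the zeros of $D(r\,\cdot)$. By Step~1,
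\begin{equation}\label{pot}
u(z)=\int_0^\infty\log\big|1-(z/s)^{2\kappa}\big|\dd\nu(s).
\end{equation}
In particular, $u(x+i\eta)$ is nondecreasing in $|\eta|$.

Let $0<\eta<\varepsilon<x$, and let $p$ be a polynomial of norm at most one. We estimate $\log|p|^2$ at $r(x+i\eta)$ by its boundary values on the upper half-disc with centre $rx$ and radius $r\varepsilon$. The arc has harmonic measure at most $2\eta/\varepsilon$, and there $\log|p|^2\le\log K\lesssim g(r)$. On the diameter, harmonic measure has density at most $1/(\pi r\eta)$, and by \eqref{VT},
\[
\log|p|^2\le(1+\varepsilon)\tau(r(x+\varepsilon))+|p|^2w.
\]
Take the supremum over $p$, let $r\to\infty$, and then let $\eta\to0$. This gives
\begin{equation}\label{above}
u(x)\le(1+\varepsilon)\liminf\frac{\tau(r(x+\varepsilon))}{g(r)},\qquad0<\varepsilon<x.
\end{equation}
If $x\in\operatorname{supp}\nu$, then $D$ eventually has two zeros between $r(x-\varepsilon)$ and $r(x+\varepsilon)$. So \eqref{cms} gives
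\begin{equation}\label{below}
u(x+\varepsilon)\ge\limsup\frac{\tau(r(x-\varepsilon))}{g(r)},\qquad0<\varepsilon<x\in\operatorname{supp}\nu.
\end{equation}

\step{Step 3: from tails to zeros.}
Assume that $\tau\sim g$. By \eqref{above}, \eqref{below} and upper semicontinuity, $u(x)\le x^\rho$ for $x>0$, with equality on $\operatorname{supp}\nu$.

On a bounded gap of $\operatorname{supp}\nu$ with positive endpoints, the function \eqref{pot} is concave in $\log x$ and continuous up to the ends. Since $x^\rho$ is strictly convex in $\log x$, there is no such gap. Next, $u(is)\ge s^\rho$ for $s>0$, because $\log K(irs)\ge\Lambda(rs)$. Hence $\operatorname{supp}\nu$ is unbounded. It also accumulates at $0$, since otherwise $u$ would be harmonic near $0$ with a minimum there.

Thus $u(x)=x^\rho$ for all $x>0$. By monotonicity in $|\operatorname{Im}z|$ and upper semicontinuity, $u$ is continuous at these points. If $\kappa=1$, the same holds on the negative axis since $u$ is even. The Phragm\'en--Lindel\"of principle in the sector of opening $\pi/\kappa$ now gives
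\begin{equation}\label{ustar}
u(se^{i\theta})=s^\rho\,\frac{\cos(\rho\theta-\vartheta)}{\cos\vartheta}\quad\Big(0\le\theta\le\frac\pi\kappa\Big),\qquad
\nu((0,s])=\frac{\tan\vartheta}\pi\,s^\rho.
\end{equation}
This does not depend on the subsequence, so the right side of \eqref{goal} holds. The asymptotics of $\log M(r)$ follow from Hartogs' lemma and the convergence off $\R$.

\step{Step 4: from zeros to tails.}
Assume the right side of \eqref{goal}. Then $\nu$, and by \eqref{pot} also $u$, is given by \eqref{ustar} for every subsequence. Use \eqref{above} with $x=1-\varepsilon$ and \eqref{below} with $x=1+\varepsilon$. Letting $\varepsilon\to0$ gives $\tau\sim g$.
\end{proof}

\section{Additions and examples}

\begin{example}
Let $0<\alpha<\beta$, and let the density of $\mu$ be proportional to $e^{-x^\alpha}$ for $x>0$ and to $e^{-|x|^\beta}$ for $x<0$. Then $\rho_\Lambda=\alpha$. Proposition~\ref{table} gives
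\[
\log M(r)\asymp
\begin{cases}
r^\alpha&\text{if }\alpha<\frac12,\\
r^\beta&\text{if }\alpha\ge\frac12\text{ and }\beta<1,
\end{cases}
\]
and $\mu$ is determinate in all other cases. So the threshold $\frac12$ in Theorem~\ref{livsic} is sharp, and Liv\v sic's bound fails for elementary weights. The same threshold separates the two regimes for Hamiltonian parameters in \cite{PRW,Rei}.
\end{example}

\begin{example}
Let $(s_n)$ be any moment sequence with $s_0=1$ and $\rho_\Lambda<\frac12$. It may be determinate, or indeterminate of order larger than $\rho_\Lambda$. Multiplying the corresponding random variable by an independent variable that is uniform on $[0,1]$ gives a unimodal law with moments $s_n/(n+1)$. By Theorem~\ref{livsic}, the sequence $(s_n/(n+1))$ is always indeterminate, and its order is exactly $\rho_\Lambda$.
\end{example}

\begin{example}
Let $m\ge3$ be an integer. The sequence $s_n=(n!)^m$ belongs to a product of $m$ independent exponential variables. Its density is decreasing, being a mixture of exponential densities. Theorem~\ref{exact} gives
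\[
\lambda_k\sim\Big(\frac{2\pi k}m\cot\frac\pi m\Big)^m,\qquad\log M(r)\sim\frac{m\,r^{1/m}}{2\cos(\pi/m)}.
\]
For the cube of a standard normal variable, which is indeterminate by \cite{Berg}, we obtain
\[
\lambda_k\sim\big(4\pi k/\sqrt3\big)^{3/2},\qquad\log M(r)\sim\tfrac12r^{2/3}.
\]
For special weights such as $e^{-|x|^\rho}$, much finer asymptotics of the orthogonal polynomials are available \cite{KM}. Theorem~\ref{exact} uses only monotonicity and the leading behaviour of the moments.
\end{example}

\begin{remark}
In Corollary~\ref{unimodal}, Theorem~\ref{livsic} and Proposition~\ref{table}, monotonicity of $w$ is needed only to compare $Y_V$ with $Y_T$. By Lemma~\ref{comp}\,(iv), these results hold whenever $V_\pm(t)\le cT_\pm(t+s)$ for some $c,s>0$ and all large $t$. The constants in Corollary~\ref{unimodal} then depend on $c$ and $s$. This admits oscillating densities and singular parts.
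\end{remark}

\end{document}
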